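\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}_\sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{frontmatter}
\title{Finite-dimensional observer-based stabilization of a semilinear heat equation
with arbitrary Lipschitz constant and input delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a 1D heat equation with a globally Lipschitz nonlinearity, one delayed Neumann
actuator and one point sensor. Katz and Fridman stabilized this system by a finite-dimensional
observer-based controller when the Lipschitz constant $\sigma$ is small enough. We remove the
smallness assumption. With a boundary sensor, a globally Lipschitz finite-dimensional controller
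achieves global exponential $H^1$-stability for every $\sigma$, every delay and every decay rate
$\delta$. With a sensor at distance $\ell>0$ from the boundary, all such plants can be stabilized
if and only if $\sigma<\pi^2/(4\ell^2)$, and we give a formula for the supremum of the achievable
decay rates. For a boundary sensor we also construct a sampled-data controller that stores only
$\lceil\sqrt{6(\sigma+\delta)}/\pi\rceil$ numbers, whatever the delay. The main tool is total
positivity of the heat equation with a bounded time-dependent potential.
\end{abstract}

\begin{keyword}
Semilinear parabolic PDEs, observer-based control, input delay, total positivity.
\end{keyword}
\end{frontmatter}

\section{Introduction}
Modal decomposition is a standard route to finite-dimensional controllers for parabolic PDEs.
For linear 1D equations it gives observer-based designs with a computable observer dimension
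\cite{KF20,LP22}, and long input delays can be compensated by predictors or sub-predictors
\cite{KFsub}.

For the semilinear heat equation, the closest result to ours is due to Katz and Fridman
\cite{KF22}. They treat one Neumann actuator with delay $r$, one point sensor and a known
nonlinearity with global Lipschitz constant $\sigma$. They derive LMIs for global exponential
$H^1$-stability and prove that these are feasible for every $r$, provided $\sigma$ is small enough.
The boundary designs in \cite{KK19,KF23,SWF24,WF25} also restrict $\sigma$. Arbitrary $\sigma$ has
been reached with more actuators or sensors. In \cite{AT14}, and in the non-local design of
\cite{KF23}, the number of in-domain actuators grows with $\sigma$. Liu, Zhou, Han and Peng
\cite{LZHP26} consider delay-free Dirichlet actuation with a PDE observer, and measure the state on
the interfaces of a partition that is refined as $\sigma$ grows. The quantitative rapid
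stabilization in \cite{XXZ26} is local and uses state feedback. Null controllability holds for
every $\sigma$ \cite{FI96}, but by open-loop controls. To our knowledge it was not known, even for
$r=0$, whether one actuator and one sensor suffice when $\sigma$ is large.

We answer this question for every sensor position $x_*$. Theorem~\ref{thm:main} gives a
finite-dimensional observer-based controller for every delay and every decay rate
$0<\delta<\nu(\sigma,x_*)$, where $\nu$ is the explicit number \eqref{eq:nu}. For a boundary sensor
$\nu=\infty$, so that \emph{$\sigma$, $r$ and $\delta$ are all arbitrary}. The controller is a
globally Lipschitz ODE, and it is time-invariant if the plant is. Theorem~\ref{thm:sharp} shows
that no controller can guarantee a rate above $\nu$. For a boundary sensor,
Theorem~\ref{thm:sampled} gives a sampled-data controller whose order does not depend on $r$ and is
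at most three times the number of modes that need control.

A change of method is necessary. The Lyapunov analysis in \cite{KF22} uses only the $L^2$ Lipschitz
bound on the nonlinearity, and no argument of this kind can reach $\sigma=\pi^2/\sqrt3$
(Remark~\ref{rem:nonlocal}). We use the fact that the nonlinearity acts pointwise. The difference
of two solutions then solves a heat equation with a bounded potential, and such equations are
totally positive. This property goes back to Sturm and to Karlin and McGregor \cite{KM59}; see also
\cite{An88,CLM95}. We combine it with several other known ideas: the cone condition for inertial
manifolds \cite{MS88}, terminal constraints from receding horizon control \cite{MM90}, the
characterization of dichotomies by bounded entire solutions \cite{SS94}, and intrinsic
ultracontractivity \cite{DS84}. Our observer is a linear filter followed by a static Lipschitz map,
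as in \cite{BC85,KK98,AP06}. The sampled-data controller alternates between waiting, measuring and
acting, as in \cite{In06,LLW18}.

\medskip
\textit{Notations and preliminaries:} $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ refer to $L^2=L^2(0,1)$,
and $|\cdot|$ is the Euclidean norm. We write $w(t)$ for $w(\cdot,t)$; point values always carry
two arguments. The Neumann eigenpairs of $-\partial_{xx}$ are $\lambda_k=k^2\pi^2$,
$\phi_0=1$, $\phi_k=\sqrt2\cos k\pi x$. Let $P_n$ be the orthogonal projection onto
$E_n=\operatorname{span}\{\phi_0,\dots,\phi_{n-1}\}$ and $Q_n=I-P_n$. We have
$\max|\zeta|\le\sqrt2\|\zeta\|_{H^1}$ and $\|Q_n\zeta\|\le\lambda_n^{-1/2}\|\zeta\|_{H^1}$.

Fix $\sigma>0$. We will work with the linear equation
\begin{equation}\label{eq:lin}
w_t=w_{xx}+a(x,t)w,\qquad w_x(0,t)=0,\quad w_x(1,t)=f(t),\qquad \|a\|_{L^\infty}\le\sigma .
\end{equation}
We call $f$ the \emph{flux}, and call $w$ \emph{free} if $f=0$. All solutions are mild; for
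\eqref{eq:lin} this means
\begin{equation}\label{eq:mild}
w(t)=e^{t\partial_{xx}}w(0)+\int_0^t\big[e^{(t-s)\partial_{xx}}(aw)(s)+b(t-s)f(s)\big]ds,
\qquad b(t)=\sum_{k\ge0}e^{-\lambda_kt}\phi_k(1)\phi_k .
\end{equation}
An \emph{adjoint} solution satisfies $-\varphi_t=\varphi_{xx}+a\varphi$ with homogeneous Neumann
conditions. It is a free solution in reversed time, and
\begin{equation}\label{eq:dual}
\int_0^Tf(t)\varphi(1,t)\,dt=\ip{w(T)}{\varphi(T)}-\ip{w(0)}{\varphi(0)} .
\end{equation}
The positive constants $C$ and $\kappa$ may change from line to line. They never depend on $a$, on
the data or on the initial time, and they depend on the nonlinearity only through $\sigma$.

\begin{lemma}\label{lem:std}
Fix $T>0$ and consider \eqref{eq:lin} on $[0,T]$.
\begin{enumerate}
\item[(i)] For $0<t\le T$, with $C=C(\sigma,T)$,
\begin{align*}
\|w(t)\|+\|w\|_{L^2(0,t;H^1)}&\le C\big(\|w(0)\|+\|f\|_{L^2(0,t)}\big),\\
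\|w(t)\|_{H^1}&\le C\big(\min\{\|w(0)\|_{H^1},t^{-1/2}\|w(0)\|\}+\|f\|_{L^\infty(0,t)}\big).
\end{align*}
A free solution satisfies $\|w(t)\|\le e^{\sigma t}\|w(0)\|$.
\item[(ii)] Let $w_k$ be solutions with potentials $a_k$, and let $w_k(0)$ and $f_k$ be bounded in
$L^2$. Along a subsequence, $a_k$ converges weakly-$*$, $w_k(0)$ and $f_k$ converge weakly, and
$w_k$ converges to the solution $w$ with the limit data. The convergence holds in
$L^2(0,T;C[0,1])$, and $\|w_k(t)-w(t)\|\to0$ for each $t\in(0,T]$.
\item[(iii)] Let $w$ be free. If $w$ vanishes on $I\times(0,T)$, where $I$ is a nonempty open
interval, or $I=\{0\}$, or $I=\{1\}$, then $w\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le s\le1$ and $t\le T$ we have $\|e^{t\partial_{xx}}\|_{L^2\to H^s}\le Ct^{-s/2}$ and
$\|b(t)\|_{H^s}\le Ct^{-1/4-s/2}$. Together with the energy estimate, these bounds give (i).
They also show that $w_k(t)$ in (ii) is bounded in $H^{1/4}$ for each $t>0$. The energy estimate
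bounds $w_k$ in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$, which embeds compactly into $L^2(0,T;C[0,1])$
by the Aubin--Lions lemma. So we can pass to the limit in \eqref{eq:mild}, and (ii) follows.

For (iii) we use the unique continuation theorem of Saut and Scheurer \cite{SaSc87}: let
$w\in L^2_{loc}(0,T;H^2_{loc}(J))$ solve $w_t=w_{xx}+aw$ on an interval $J$, with $a$ bounded; if
$w=0$ on $I\times(0,T)$ for a nonempty open $I\subset J$, then $w=0$. When $I$ is an endpoint, both
$w$ and $w_x$ vanish there, and we first extend $w$ by zero across it.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $\gamma\in\R$ be at distance $d>\sigma$ from $\{\lambda_k\}$. Let $P$ be the projection onto the
modes with $\lambda_k<\gamma$, and put $q(\zeta)=\|P\zeta\|^2-\|(I-P)\zeta\|^2$. Then solutions of
\eqref{eq:lin} satisfy
\begin{equation}\label{eq:cone}
\tfrac{d}{dt}\big[e^{2\gamma t}q(w(t))\big]\ge e^{2\gamma t}\big[(d-\sigma)\|w(t)\|^2-Cf^2(t)\big].
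\end{equation}
The same holds, with $f=0$ and the corresponding eigenpairs, on any interval with one homogeneous
Neumann condition and one homogeneous Dirichlet condition.
\end{lemma}
\begin{proof}
With $w_k=\ip{w}{\phi_k}$ we have
$\frac12\dot q+\gamma q\ge\sum_k|\lambda_k-\gamma|w_k^2-\sigma\|w\|^2-\sqrt2|f|\sum_k|w_k|$.
Since $\sum_k|\lambda_k-\gamma|^{-1}<\infty$, Young's inequality bounds the last term by
$\frac{d-\sigma}{2d}\sum_k|\lambda_k-\gamma|w_k^2+Cf^2$.
\end{proof}

\begin{lemma}\label{lem:homeo}
A continuous map $F:\R^n\to\R^n$ with $|c-c'|\le C|F(c)-F(c')|$ for all $c,c'$ is a bijection with
a Lipschitz inverse.
\end{lemma}
\begin{proof}
$F$ is injective and has closed range. The range is open by invariance of domain.
\end{proof}

\section{State-feedback control of a non-delayed semilinear heat equation}\label{sec:state}

\subsection{Problem formulation}
Let $\G$ be the class of continuous functions $g:\R\times[0,1]\times\R\to\R$ such that
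\[
g(t,x,0)=0,\qquad |g(t,x,z_1)-g(t,x,z_2)|\le\sigma|z_1-z_2| .
\]
It contains the nonlinearities of \cite{KF22}, as well as linear reaction terms. For a known
$g\in\G$ we consider
\begin{equation}\label{eq:plant}
z_t=z_{xx}+g(t,x,z),\qquad z_x(0,t)=0,\quad z_x(1,t)=f(t).
\end{equation}
\emph{The difference of two solutions of \eqref{eq:plant} solves \eqref{eq:lin}}, where $a$ is a
difference quotient of $g$ and the flux is the difference of the fluxes. Since $z=0$ is a solution,
each solution of \eqref{eq:plant} also solves an equation of the form \eqref{eq:lin}. We use these
two facts throughout. In this section we look for a feedback $f(t)=K(t,z(t))$ with a given decay
rate $\delta>0$.

\begin{remark}\label{rem:nonlocal}
Let $\varphi=1+\cos\pi x$, and replace $g$ by the non-local term
$Gz=\frac23\pi^2\ip{z}{\cos\pi x}\varphi$, whose norm on $L^2$ is $\pi^2/\sqrt3$. Since
$\varphi'(0)=\varphi'(1)=\varphi(1)=0$ and $\|\varphi\|^2=\frac32$, every input gives
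$\frac{d}{dt}\ip{z}{\varphi}=\ip{z}{\varphi''}+\ip{Gz}{\varphi}=0$. This system cannot be
stabilized. Hence a criterion that uses only the $L^2$ Lipschitz bound must fail for
$\sigma\ge\pi^2/\sqrt3$, whatever the gains and the observer dimension.
\end{remark}

\subsection{Total positivity}
Let $\Omega_m=\{0<x_1<\dots<x_m<1\}$, and let $\zeta_1\wedge\dots\wedge\zeta_m$ denote the function
$\det[\zeta_i(x_j)]$ on $\Omega_m$. This identifies the $m$-th exterior power of $L^2$ isometrically
with $L^2(\Omega_m)$. Since $\phi_k$ is a polynomial of degree $k$ in $\cos\pi x$, the function
$\phi_0\wedge\dots\wedge\phi_{m-1}$ is a nonzero multiple of
$\prod_{i<j}(\cos\pi x_i-\cos\pi x_j)$. We denote its absolute value by $\Phi_m$. Thus $\Phi_m>0$
on $\Omega_m$, and $\Phi_m$ has unit norm.

Let $U(t,s)$ be the evolution operator of the free equation \eqref{eq:lin}, and let $U_m(t,s)$ be
its $m$-th exterior power. By the product rule, $U_m$ is the evolution operator of
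\begin{equation}\label{eq:wedge}
F_t=\Delta F+\Big(\sum_{j=1}^ma(x_j,t)\Big)F\quad\text{in }\Omega_m ,
\end{equation}
with Dirichlet conditions on the faces $x_j=x_{j+1}$ and Neumann conditions on $x_1=0$ and $x_m=1$.
Write $U_m^0$ for the case $a=0$. The potential in \eqref{eq:wedge} is bounded by $m\sigma$, so the
weak maximum principle gives
\begin{equation}\label{eq:comp}
0\le e^{-m\sigma(t-s)}U_m^0(t,s)F\le U_m(t,s)F\le e^{m\sigma(t-s)}U_m^0(t,s)F\qquad\text{for }F\ge0 .
\end{equation}

By Rolle's theorem, a nontrivial combination of $m$ distinct real exponentials has at most $m-1$
real zeros. Therefore, for $x_0\in\{0,1\}$, the determinant
\[
\Delta_{x_0}(s_1,\dots,s_m)=\det\big[\phi_i(x_0)e^{-\lambda_is_j}\big]_{0\le i<m,\;1\le j\le m}
\]
is nonzero and of constant sign on $\{s_1<\dots<s_m\}$. This persists for every potential.

\begin{lemma}\label{lem:tp}
Let $w_0,\dots,w_{m-1}$ be free solutions with the same potential and with $w_i(t_0)\in H^1$.
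Assume that $\det[w_i(x_j,t_0)]/\det[\phi_i(x_j)]\ge\beta>0$ on $\Omega_m$. Then, for
$x_0\in\{0,1\}$ and $0\le s_1<\dots<s_m$,
\[
\frac{\det[w_i(x_0,t_0+s_j)]}{\Delta_{x_0}(s_1,\dots,s_m)}\ge\beta e^{-m\sigma s_m}.
\]
\end{lemma}
\begin{proof}
Let $R$ be the operation that sets the first variable equal to $0$ if $x_0=0$, and the last
variable equal to $1$ if $x_0=1$. Finite sums of wedge products of $H^1$ functions are continuous
up to the boundary. This class is preserved by $R$, $U_k$ and $U_k^0$, and $R$ maps its nonnegative
elements on $\Omega_k$ to nonnegative functions on $\Omega_{k-1}$. Put $t_j=t_0+s_j$ and
\[
\mathcal T=R\,U_1(t_m,t_{m-1})\cdots R\,U_{m-1}(t_2,t_1)\,R\,U_m(t_1,t_0).
\]
Define $\mathcal T^0$ in the same way with $U_k^0$. Each application of $R$ freezes one column of
the determinant. Expanding along the frozen columns shows that the other columns continue to evolve
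by $U$. Thus, with $F=|w_0(t_0)\wedge\dots\wedge w_{m-1}(t_0)|\ge\beta\Phi_m$, the numerator and
the denominator equal $\mathcal TF$ and $\mathcal T^0\Phi_m$, up to a common sign. Applying
\eqref{eq:comp} to each factor gives $\mathcal TF\ge\beta e^{-m\sigma s_m}\mathcal T^0\Phi_m\ge0$.
Finally, $\mathcal T^0\Phi_m\ne0$ because $\Delta_{x_0}\neq0$.
\end{proof}

\subsection{Controller design}
Choose $n\ge1$ so large that
\[
d=\tfrac12(\lambda_n-\lambda_{n-1})>\sigma,\qquad \gamma=\tfrac12(\lambda_n+\lambda_{n-1})>\delta .
\]
We use the shift-invariant family of fluxes
\[
f_c(t)=\sum_{j=1}^nc_je^{-(\gamma+j)t},\qquad c\in\R^n .
\]
The next estimate is the key step. Its constant depends neither on the potential nor on the horizon.

\begin{lemma}\label{lem:key}
There is $C=C(\sigma,n)$ such that, for all $T\ge2$ and $c\in\R^n$, every solution of \eqref{eq:lin}
with flux $f_c$ satisfies
\begin{equation}\label{eq:key}
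|c|^2+\int_0^Te^{2\gamma t}\|w(t)\|^2dt\le C\big(\|w(0)\|^2+e^{2\gamma T}\|P_nw(T)\|^2\big).
\end{equation}
\end{lemma}
\begin{proof}
Integrating \eqref{eq:cone} gives
\[
(d-\sigma)\int_0^Te^{2\gamma t}\|w\|^2dt\le\|w(0)\|^2+e^{2\gamma T}\|P_nw(T)\|^2+C|c|^2 .
\]
It remains to bound $|c|$, and we may assume $c\ne0$.

We first construct an adjoint solution whose trace has the sign of $f_c$. Let
$\tau_1<\dots<\tau_{m-1}$ be the points of $(0,T)$ at which $f_c$ changes sign; then $m\le n$. Let
$\varphi_i$ be the adjoint solution with $\varphi_i(T)=\phi_i$, and put
\[
\varphi(x,t)=\det\big[\varphi_i(x,t),\ \varphi_i(1,\tau_1),\ \dots,\ \varphi_i(1,\tau_{m-1})\big]_{0\le i<m}.
\]
This is an adjoint solution with $\varphi(T)\in E_n$. By Lemma~\ref{lem:tp} in reversed time, with
$\beta=1$, the trace $\varphi(1,t)$ vanishes in $(0,T)$ only at the points $\tau_j$. It changes sign
at each of them, since crossing $\tau_j$ transposes two of the ordered times. After a change of sign
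if necessary, $f_c(t)\varphi(1,t)\ge0$ on $(0,T)$.

Next we apply \eqref{eq:cone} to $\varphi(T-\cdot)$. Since $q(\varphi(T))=\|\varphi(T)\|^2$, we get
\[
e^{-2\gamma T}\|\varphi(T)\|^2+(d-\sigma)\int_0^Te^{-2\gamma t}\|\varphi(t)\|^2dt\le\|\varphi(0)\|^2 .
\]
In particular $\varphi(0)\ne0$, and we normalize $\|\varphi(0)\|=1$. Then
$\|\varphi(T)\|\le e^{\gamma T}$. Also $\|\varphi(t)\|\le C$ for some $t\in[1,2]$, and hence
$\|\varphi(1)\|\le C_1$ with $C_1=C_1(\sigma,n)$. By \eqref{eq:dual},
\begin{equation}\label{eq:upper}
\int_0^1|f_c(t)\varphi(1,t)|\,dt\le\int_0^Tf_c(t)\varphi(1,t)\,dt\le e^{\gamma T}\|P_nw(T)\|+\|w(0)\| .
\end{equation}

Finally, the left side of \eqref{eq:upper} is at least $\kappa|c|$, uniformly over all potentials
and all adjoint solutions on $[0,1]$ with $\|\varphi(1)\|\le C_1$ and $\|\varphi(0)\|=1$. Otherwise
Lemma~\ref{lem:std}(ii) would give an adjoint solution with $\|\varphi(0)\|=1$ and a unit vector $c$
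such that $f_c(t)\varphi(1,t)=0$ a.e.\ on $(0,1)$. Since $f_c$ has finitely many zeros, this
contradicts Lemma~\ref{lem:std}(iii).
\end{proof}

Given $t_0\in\R$ and $z_0\in L^2$, let $z^c$ be the solution of \eqref{eq:plant} with
$z^c(t_0)=z_0$ and flux $f_c(t-t_0)$. We claim that exactly one $c\in\R^n$ satisfies
\begin{equation}\label{eq:stable}
\int_0^\infty e^{2\gamma t}\|z^c(t_0+t)\|^2dt<\infty .
\end{equation}
By \eqref{eq:key} for $z^c-z^{c'}$, the map $c\mapsto P_nz^c(t_0+T)$ satisfies the assumption of
Lemma~\ref{lem:homeo}. So it has a zero $c_T$. By \eqref{eq:key} for $z^{c_T}$,
\[
|c_T|^2+\int_0^Te^{2\gamma t}\|z^{c_T}(t_0+t)\|^2dt\le C\|z_0\|^2 .
\]
A limit point $c$ of $c_T$ as $T\to\infty$ satisfies \eqref{eq:stable}, with the integral at most
$C\|z_0\|^2$. Now let $(z_0,c)$ and $(z_0',c')$ both satisfy \eqref{eq:stable}, and let $w$ be the
difference of the two solutions. Then $e^{\gamma T}\|w(t_0+T)\|\to0$ along a sequence $T\to\infty$,
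and \eqref{eq:key} yields
\begin{equation}\label{eq:lipc}
|c-c'|\le C\|z_0-z_0'\| .
\end{equation}
This proves the claim. With this unique $c$ we define the feedback
\begin{equation}\label{eq:K}
K(t_0,z_0)=f_c(0)=c_1+\dots+c_n .
\end{equation}

\subsection{Stability analysis}
\begin{theorem}\label{thm:state}
Let $\sigma,\delta>0$ and $g\in\G$. The map $K:\R\times L^2\to\R$ is continuous and satisfies
$K(t,0)=0$ and $|K(t,\zeta)-K(t,\zeta')|\le C\|\zeta-\zeta'\|$. It does not depend on $t$ if $g$
does not. If $z$ solves \eqref{eq:plant} on $[t_0,t_1]$ with flux $K(t,z(t))+v(t)$, where $v$ is
bounded and measurable, then
\begin{equation}\label{eq:iss}
\sup_{[t_0,t_1]}e^{\delta t}\|z(t)\|_{H^1}\le
C\Big(e^{\delta t_0}\|z(t_0)\|_{H^1}+\sup_{[t_0,t_1]}e^{\delta t}|v(t)|\Big).
\end{equation}
The constants depend only on $\sigma$ and $\delta$.
\end{theorem}
\begin{proof}
The Lipschitz bound is \eqref{eq:lipc}. Uniqueness of $c$ gives $K(t,0)=0$ and the time invariance.
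A shift of $f_c$ belongs to the same family, so uniqueness also gives
\begin{equation}\label{eq:consistent}
K(t,z^c(t))=f_c(t-t_0),\qquad t\ge t_0 .
\end{equation}
Thus $z^c$ solves the closed-loop system with $v=0$. By \eqref{eq:consistent},
\[
|K(t,z_0)-K(t_0,z_0)|\le C\|z^c(t)-z_0\|+|f_c(t-t_0)-f_c(0)| .
\]
By \eqref{eq:mild}, the right side tends to zero with $t-t_0$, uniformly in $t_0$. Hence $K$ is
continuous.

The bound on the integral in \eqref{eq:stable}, the bound $|c|\le C\|z_0\|$ and
Lemma~\ref{lem:std}(i) give $\|z^c(t)\|\le Ce^{-\gamma(t-t_0)}\|z_0\|$. Choose $h$ with
$Ce^{-\gamma h}\le\frac12e^{-\delta h}$. On $[s,s+h]$ compare $z$ with the solution $z^c$ that starts
from $z(s)$ at time $s$. Their difference $w$ has flux at most $C\|w\|+|v|$ in absolute value.
Lemma~\ref{lem:std}(i) and Gronwall's inequality give
\[
\|z(t)\|\le Ce^{-\gamma(t-s)}\|z(s)\|+C_h\sup_{[s,t]}|v|,\qquad s\le t\le s+h .
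\]
Iterating, we obtain \eqref{eq:iss} with the $L^2$ norm on the left. The flux then obeys the same
bound, and Lemma~\ref{lem:std}(i) on $[\max\{t_0,t-1\},t]$ gives the $H^1$ norm.
\end{proof}

\section{Finite-dimensional observer-based control with input delay}\label{sec:output}

\subsection{Problem formulation}
We now consider \eqref{eq:plant} with delayed actuation and a point measurement,
\begin{equation}\label{eq:io}
f(t)=u(t-r),\qquad y(t)=z(x_*,t),
\end{equation}
where $r\ge0$, $x_*\in[0,1]$ and $u(t)=0$ for $t<0$. Define
\begin{equation}\label{eq:nu}
\Sigma(L)=\bigcup_{j\ge0}\Big[\frac{(2j+1)^2\pi^2}{4L^2}-\sigma,\ \frac{(2j+1)^2\pi^2}{4L^2}+\sigma\Big],
\qquad \nu=\nu(\sigma,x_*)=\min\big(\Sigma(x_*)\cap\Sigma(1-x_*)\big),
\end{equation}
with $\Sigma(0)=\emptyset$ and $\min\emptyset=+\infty$. The centres of the intervals are the
Neumann--Dirichlet eigenvalues on an interval of length $L$. Put $\ell=\min\{x_*,1-x_*\}$. If
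$\ell=0$, then $\nu=\infty$. If $\ell>0$, then $\nu\ge\pi^2/(4\ell^2)-\sigma$. Equality holds when
$\sigma\ge\pi^2/(8\ell^2)$, because this number then lies in the first interval of both sets. In
particular,
\begin{equation}\label{eq:threshold}
\nu>0\iff4\sigma\ell^2<\pi^2 .
\end{equation}
Our only assumption is $0<\delta<\nu$.

\begin{remark}
A common Neumann--Dirichlet eigenvalue of $(0,x_*)$ and $(x_*,1)$ is a number $\lambda_k$ with
$\phi_k(x_*)=0$. Assumption~1 of \cite{KF22} excludes such eigenvalues in $[0,\delta]$. It therefore
implies $\delta<\nu$ for small $\sigma$.
\end{remark}

Call a free solution of \eqref{eq:lin} \emph{silent} if $w(x_*,\cdot)=0$. Let $\varrho(T)$ be the
supremum of $\|w(T)\|$ over all potentials and all silent solutions on $[0,T]$ with $\|w(0)\|\le1$.

\begin{lemma}\label{lem:silent}
If $\delta<\nu$, then $e^{\delta T}\varrho(T)\to0$ as $T\to\infty$.
\end{lemma}
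\begin{proof}
If $\ell=0$, then $\varrho=0$ by Lemma~\ref{lem:std}(iii). Let $\ell>0$. The function $\varrho$ is
submultiplicative and $\varrho(T)\le e^{\sigma T}$. Hence $T^{-1}\log\varrho(T)$ converges to its
infimum $\omega$. It suffices to show that if $\omega>-\infty$, then
$-\omega\in\Sigma(x_*)\cap\Sigma(1-x_*)$.

For each $T$ choose a silent solution $w_T$ with $\|w_T(0)\|\le1$ and
$\|w_T(T)\|\ge\frac12e^{\omega T}$. Put $F_T(t)=\log\|w_T(t)\|-\omega t$. For every $\eta>0$ we have
$\varrho(t)\le C_\eta e^{(\omega+\eta)t}$. Using this on $[0,t]$ and on $[t,T]$ gives
$|F_T(t)|\le\log(2C_\eta)+\eta T$. Thus $\max|F_T|=o(T)$.

Fix $k\in\mathbb N$, and let $t_T$ maximize $F_T(t)-|t-T/2|/k$. Then $t_T=T/2+o(T)$ and
$F_T(t_T+s)\le F_T(t_T)+|s|/k$. For large $T$, a shift by $t_T$ and a normalization therefore give a
silent solution on $[-k,k]$ with $\|w(0)\|=1$ and $\|w(s)\|\le e^{\omega s+|s|/k}$. Letting
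$k\to\infty$, by Lemma~\ref{lem:std}(ii) and a diagonal argument we obtain a silent solution on $\R$
with
\[
\|w(0)\|=1,\qquad \|w(t)\|\le e^{\omega t}\quad\text{for all }t\in\R .
\]

Suppose that $-\omega\notin\Sigma(x_*)$. On $(0,x_*)$ the function $w$ satisfies Neumann--Dirichlet
conditions, and Lemma~\ref{lem:cone} applies there with $\gamma=-\omega$. The function
$e^{2\gamma t}q(w(t))$ is bounded and nondecreasing. By \eqref{eq:cone},
$e^{2\gamma t}\|w(t)\|^2_{L^2(0,x_*)}$ is integrable over $\R$. Hence $e^{2\gamma t}q(w(t))$ tends to
zero along sequences $t\to\pm\infty$, and so it vanishes identically. By \eqref{eq:cone} again, $w=0$
on $(0,x_*)\times\R$. Lemma~\ref{lem:std}(iii) now gives $w\equiv0$, a contradiction. The same
argument on $(x_*,1)$ shows that $-\omega\in\Sigma(1-x_*)$.
\end{proof}

\subsection{Observer and controller design}
The observer will estimate the future state $z(t+r)$. Its construction uses an integer $N$ and a
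tolerance $\varepsilon>0$, which are fixed in \eqref{eq:choice} below. By Lemma~\ref{lem:silent} we
can choose $T\geq1$ such that, with $\tau=T+r$,
\begin{equation}\label{eq:T}
e^{\sigma r}\varrho(T)<\varepsilon':=\varepsilon e^{-\delta\tau}.
\end{equation}
For $p=(\zeta,\upsilon)\in L^2(0,1)\times L^2(0,\tau)$ put
$\|p\|=\|\zeta\|+\tau^{-1/2}\|\upsilon\|_{L^2}$. Given $t$, let $z^p$ solve \eqref{eq:plant} on
$[t-T,t+r]$ with $z^p(t-T)=\zeta$ and flux $f(t+r-s)=\upsilon(s)$. Define
\[
Z(t,p)=z^p(t+r),\qquad Y(t,p)=\big(z^p(x_*,t-\cdot),\ \upsilon\big)\in\mathcal Y:=L^2(0,T)\times L^2(0,\tau).
\]
Thus $Y$ is the recent record of the output and the input. Fix an orthonormal basis $\{\chi_j\}$ of
$\mathcal Y$, and let $\Pi_J:\mathcal Y\to\R^J$ return the first $J$ coordinates.

\begin{lemma}\label{lem:finite}
There is an integer $J$ such that, for all $g\in\G$ and all $t,p,p'$,
\begin{equation}\label{eq:finite}
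\|Z(t,p)-Z(t,p')\|\le J\,\big|\Pi_J\big(Y(t,p)-Y(t,p')\big)\big|+\varepsilon'\|p-p'\| .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:finite} fails for every $J$. Take differences, shift time and divide by
$\|p-p'\|$. We obtain solutions $w_J$ of \eqref{eq:lin} on $[-T,r]$, with data of norm one and
records $Y_J\in\mathcal Y$, such that $\|w_J(r)\|>J|\Pi_JY_J|+\varepsilon'$. The left side is
bounded, so every coordinate of $Y_J$ tends to zero. By Lemma~\ref{lem:std}(ii), a subsequence
converges to a solution $w$ that is free on $[-T,r]$ and silent on $[-T,0]$. It satisfies
$\|w(-T)\|\le1$ and $\|w(r)\|\ge\varepsilon'$, which contradicts \eqref{eq:T}.
\end{proof}

For $0\le k\le N$ and $\eta\in\R^J$ we use a variant of McShane's extension formula \cite{Mc34}:
\begin{equation}\label{eq:Theta}
\Theta_k(t,\eta)=\inf_p\Big\{\ip{Z(t,p)}{\phi_k}+J|\eta-\Pi_JY(t,p)|+\varepsilon'\|p\|\Big\}.
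\end{equation}
For every $p_0$,
\begin{equation}\label{eq:ThetaErr}
\big|\Theta_k(t,\Pi_JY(t,p_0))-\ip{Z(t,p_0)}{\phi_k}\big|\le\varepsilon'\|p_0\| .
\end{equation}
Indeed, the upper bound on $\Theta_k$ follows by taking $p=p_0$. The lower bound follows from
\eqref{eq:finite} and $\|p\|-\|p-p_0\|\ge-\|p_0\|$. In particular $\Theta_k(t,0)=0$, and so
$\Theta_k$ is finite and $J$-Lipschitz in $\eta$. It is Borel in $t$, being an infimum of continuous
functions, and it does not depend on $t$ if $g$ does not.

It remains to produce $\Pi_JY$ by an ODE. Extend each $\chi_j$ by zero to a function
$(0,\infty)\to\R^2$. By the Weierstrass theorem, the functions $e^{-is}$, $i\in\mathbb N$, span a
dense subspace of $L^1(0,\infty)$. Hence there are $M\in\mathbb N$ and rows $H_{ji}\in\R^{1\times2}$
such that
\begin{equation}\label{eq:H}
\sum_{j=1}^J\int_0^\infty e^{\delta s}\Big|\chi_j^{\top}(s)-\sum_{i=1}^MH_{ji}e^{-(\delta+i)s}\Big|\,ds\le\frac{\varepsilon}{J}.
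\end{equation}
Let $H=[H_{ji}]\in\R^{J\times2M}$. The observer, with state
$\xi=\operatorname{col}\{\xi_i\}_{i=1}^M\in\R^{2M}$, and the controller are
\begin{equation}\label{eq:ctrl}
\begin{aligned}
&\dot\xi_i(t)=-(\delta+i)\xi_i(t)+\operatorname{col}\{y(t),u(t)\},\qquad1\le i\le M,\\
&\hat z(t)=\sum_{k=0}^N\Theta_k(t,H\xi(t))\phi_k,\qquad u(t)=K(t+r,\hat z(t)),\qquad t\ge0 .
\end{aligned}
\end{equation}
Thus $u(t)$ is a static, globally Lipschitz function of $\xi(t)$. The controller contains no delay
elements.

\subsection{Well-posedness and $H^1$-stability analysis}
In integral form, \eqref{eq:plant}, \eqref{eq:io}, \eqref{eq:ctrl} is a Volterra system for $(z,\xi)$
in $H^1\times\R^{2M}$. Its nonlinearities are globally Lipschitz and vanish at zero. Its kernels
have the integrable singularities $t^{-1/2}$ and $t^{-3/4}$. The contraction principle in an
exponentially weighted supremum norm gives a unique solution in $C([0,\infty);H^1\times\R^{2M})$. On
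every bounded time interval this solution is bounded by a constant times
\[
R_0=\|z(0)\|_{H^1}+|\xi(0)| .
\]

Fix $t_1\ge\tau$ and put
\[
W=\sup_{0\le t\le t_1+r}e^{\delta t}\|z(t)\|_{H^1}+\sup_{0\le t\le t_1}e^{\delta t}|u(t)|,\qquad
\mathcal E=\sup_{0\le t\le t_1}e^{\delta t}\|z(t+r)-\hat z(t)\| .
\]
The flux is zero for $t<r$. For $t\ge r$ it equals $K(t,z(t))+v(t)$, with
$|v(t)|\le C\|z(t)-\hat z(t-r)\|$. Theorem~\ref{thm:state} therefore gives
\begin{equation}\label{eq:gain1}
W\le C_0\big(\|z(0)\|_{H^1}+\mathcal E\big),
\end{equation}
where $C_0$ depends only on $\sigma,\delta,r$. Since $C_0$ does not depend on the observer, we may
choose first $N$ and then $\varepsilon$ so that
\begin{equation}\label{eq:choice}
C_0\big(\lambda_{N+1}^{-1/2}+3\varepsilon\sqrt{N+1}\big)\le\tfrac12 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\sigma>0$, $r\ge0$, $x_*\in[0,1]$ and $0<\delta<\nu(\sigma,x_*)$. There are $M,N\in\mathbb N$
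and $D\ge1$, depending only on these four parameters, with the following property. For every
$g\in\G$, $z(0)\in H^1$ and $\xi(0)\in\R^{2M}$, the solution of \eqref{eq:plant}, \eqref{eq:io} under
the controller \eqref{eq:ctrl} satisfies
\[
\|z(t)\|_{H^1}+\|\hat z(t)\|_{H^1}+|\xi(t)|+|u(t)|\le De^{-\delta t}\big(\|z(0)\|_{H^1}+|\xi(0)|\big),\qquad t\ge0 .
\]
The controller is time-invariant if $g$ does not depend on $t$. For $x_*\in\{0,1\}$ there is no
restriction on $\sigma$, $r$ or $\delta$.
\end{theorem}
\begin{proof}
For $\tau\le t\le t_1$ let $p_t=(z(t-T),u(t-\cdot))$. Then $Z(t,p_t)=z(t+r)$ and
$\varepsilon'\|p_t\|\le\varepsilon e^{-\delta t}W$. The $j$-th coordinate of $\Pi_JY(t,p_t)$ is
$\int_0^t\chi_j^\top(s)\operatorname{col}\{y,u\}(t-s)\,ds$, whereas
\begin{equation}\label{eq:xi}
\xi_i(t)=e^{-(\delta+i)t}\xi_i(0)+\int_0^te^{-(\delta+i)s}\operatorname{col}\{y,u\}(t-s)\,ds .
\end{equation}
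Since $|\operatorname{col}\{y,u\}(s)|\le2e^{-\delta s}W$ for $0\le s\le t_1$, \eqref{eq:H} gives
\[
J\,|H\xi(t)-\Pi_JY(t,p_t)|\le e^{-\delta t}\big(2\varepsilon W+C|\xi(0)|\big).
\]
By \eqref{eq:ThetaErr} and the Lipschitz bound on $\Theta_k$, each of the first $N+1$ Fourier
coefficients of $z(t+r)-\hat z(t)$ is at most $e^{-\delta t}(3\varepsilon W+C|\xi(0)|)$ in absolute
value. The tail satisfies $\|Q_{N+1}z(t+r)\|\le\lambda_{N+1}^{-1/2}e^{-\delta t}W$. For $t\le\tau$ we
have $\|z(t+r)-\hat z(t)\|\le CR_0$ by well-posedness. Hence
\[
\mathcal E\le\big(\lambda_{N+1}^{-1/2}+3\varepsilon\sqrt{N+1}\big)W+CR_0 .
\]
Together with \eqref{eq:gain1} and \eqref{eq:choice}, this gives $W\le\frac12W+CR_0$. As $W$ is
finite, $W\le CR_0$, uniformly in $t_1$. The bound on $\xi$ follows from \eqref{eq:xi}, and
$\|\hat z(t)\|_{H^1}\le C|\xi(t)|$.
\end{proof}

\subsection{Optimality of the range}
The next result applies to any controller, of finite or infinite dimension, that responds to
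$y\equiv0$ with $u\equiv0$.

\begin{theorem}\label{thm:sharp}
Let $\nu<\infty$ and $\theta=\max\{\nu,0\}$. There are a time-independent $g\in\G$, Lipschitz in
$(x,z)$, and a nonzero $\psi\in H^2(0,1)$ such that $z=\epsilon e^{-\theta t}\psi$ solves
\eqref{eq:plant}, \eqref{eq:io} with $u\equiv0$ and $y\equiv0$, for all $r\ge0$ and
$0<\epsilon\le1$. Consequently, no controller gives this plant a decay rate above $\theta$, even
locally. All plants in $\G$ can be exponentially stabilized if and only if $4\sigma\ell^2<\pi^2$.
\end{theorem}
\begin{proof}
We have $\theta\in\Sigma(x_*)\cap\Sigma(1-x_*)$, because if $\nu\le0$ then $0$ lies in the first
interval of both sets. So there are $\alpha_-=(j+\frac12)\pi/x_*$ and
$\alpha_+=(k+\frac12)\pi/(1-x_*)$ with $|\alpha_\pm^2-\theta|\le\sigma$. For $\pm(x-x_*)\ge0$ put
\[
\psi(x)=\alpha_\pm^{-1}\sin\big(\alpha_\pm(x-x_*)\big),\qquad
g(x,z)=(\alpha_\pm^2-\theta)\operatorname{sgn}(z)\min\{|z|,|x-x_*|\} .
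\]
Both formulas for $g$ vanish at $x=x_*$, so $g$ is Lipschitz and belongs to $\G$. The function
$\psi$ is $C^2$, with $\psi(x_*)=\psi'(0)=\psi'(1)=0$ and $|\psi(x)|\le|x-x_*|$. Therefore
$g(x,z)=(\alpha_\pm^2-\theta)z$ along $z=\epsilon e^{-\theta t}\psi$, and $z$ is a solution. The last
assertion follows from \eqref{eq:threshold} and Theorem~\ref{thm:main}.
\end{proof}

\section{Sampled-data controller of explicit order}\label{sec:sampled}

\subsection{Problem formulation and volume estimates}
The order $2M$ in Theorem~\ref{thm:main} comes from a compactness argument and depends on $r$. For a
boundary sensor $x_*\in\{0,1\}$ we now give a periodic controller for \eqref{eq:plant},
\eqref{eq:io} whose order is explicit and independent of $r$. In this section $n$ is any positive
integer with
\begin{equation}\label{eq:n}
\pi^2n(2n+1)>12(\sigma+\delta),\qquad\text{that is,}\qquad
\mu:=\tfrac{\pi^2}{6}n(2n+1)-\sigma>\sigma+2\delta .
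\end{equation}
One may take $n=\lceil\sqrt{6(\sigma+\delta)}/\pi\rceil$. This is at most three times the number of
modes with $\lambda_k\le\sigma+\delta$. Below, $C$ and $\kappa$ depend only on $n,\sigma,r$, whereas
$C_T$ may also depend on $T$.

Write $U=U(T,0)$. The norm $V_m=\|U_m(T,0)\|$ is the product of the $m$ largest singular values of
$U$. For vectors $\zeta_i\in L^2$ and functionals $l_j$ on $L^2$, Hadamard's inequality gives
\begin{equation}\label{eq:had}
\big|\det[l_j(U\zeta_i)]_{i,j=1}^m\big|\le V_m\prod_i\|\zeta_i\|\prod_j\|l_j\| .
\end{equation}

\begin{lemma}\label{lem:vol}
There is $T_*=T_*(n)\ge1$ such that, for $T\ge T_*$ and every potential,
\[
V_n\ge e^{-CT},\qquad V_{n+1}\le e^{-\mu T}V_n,\qquad U_n(T,0)\Phi_n\ge\kappa V_n\Phi_n .
\]
\end{lemma}
\begin{proof}
The functions $\Phi_{\mathbf k}=\phi_{k_1}\wedge\dots\wedge\phi_{k_m}$, $k_1<\dots<k_m$, form an
orthonormal eigenbasis for $U_m^0$, with exponents $-\sum_i\lambda_{k_i}$. The first bound thus
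follows from \eqref{eq:comp} with $F=\Phi_n$. Since $\sum_{k=0}^n\lambda_k=(n+1)(\mu+\sigma)$, the
energy estimate for \eqref{eq:wedge} gives $V_{n+1}\le e^{-(n+1)\mu T}$. The ratio $V_{n+1}/V_n$ is
the smallest of the first $n+1$ singular values, so it is at most $V_{n+1}^{1/(n+1)}\le e^{-\mu T}$.

For the last bound, let $m=n$ and recall that $\phi_k$ is a multiple of the $k$-th Chebyshev
polynomial in $\cos\pi x$. Up to a constant, $\Phi_{\mathbf k}/\Phi_n$ is therefore a determinant of
divided differences of Chebyshev polynomials, of orders $0,\dots,n-1$. Markov's inequality bounds
the $j$-th derivative of the $k$-th polynomial on $[-1,1]$ by $k^{2j}$. Hence
$|\Phi_{\mathbf k}|\le C(1+k_n)^{n^2}\Phi_n$. For a large $t_*$, the kernel
\[
\sum_{\mathbf k}e^{-t_*\sum_i\lambda_{k_i}}\Phi_{\mathbf k}(\mathbf x)\Phi_{\mathbf k}(\mathbf x')
\]
of $U_n^0(t+t_*,t)$ then lies between one half and twice its leading term. By \eqref{eq:comp},
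\[
C^{-1}\ip{F}{\Phi_n}\Phi_n\le U_n(t+t_*,t)F\le C\ip{F}{\Phi_n}\Phi_n\qquad\text{for }F\ge0 .
\]
Let $T\ge T_*=2t_*$ and $\beta=\ip{U_n(T-t_*,t_*)\Phi_n}{\Phi_n}$. Applying these inequalities on
$[0,t_*]$ and on $[T-t_*,T]$ gives
\[
C^{-2}\beta\ip{F}{\Phi_n}\Phi_n\le U_n(T,0)F\le C^2\beta\ip{F}{\Phi_n}\Phi_n\qquad\text{for }F\ge0 .
\]
Since $|U_nF|\le U_n|F|$, the upper bound gives $V_n\le C^2\beta$. The lower bound with $F=\Phi_n$
completes the proof.
\end{proof}

Let $I_j=[\frac{j-1}{n},\frac jn)$ for $1\le j\le n$.

\begin{lemma}\label{lem:sd}
Let $T\ge T_*$ and let $w$ solve \eqref{eq:lin}.
\begin{enumerate}
\item[(a)] Let $w$ be free. If $P_nw(T)=0$, or if $w(x_*,T+j/n)=0$ for $1\le j\le n$, then
$\|w(T)\|\le Ce^{-\mu T}\|Q_nw(0)\|$.
\item[(b)] If $w$ is free and $w(0)\in E_n$, then $\|w(0)\|\le C_T\max_j|w(x_*,T+j/n)|$.
\item[(c)] If the flux is $c_j$ on $I_j$ and zero on $[1,T+1]$, then
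$|c|\le C\|w(0)\|+C_T\|P_nw(T+1)\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $l_1,\dots,l_n$ be either the functionals $\ip{\cdot}{\phi_{j-1}}$, or the functionals that send
$w(T)$ to $w(x_*,T+j/n)$. Their norms are at most $C$ by Lemma~\ref{lem:std}(i). In both cases
\begin{equation}\label{eq:detlow}
\big|\det[l_j(U\phi_i)]_{0\le i<n,\;1\le j\le n}\big|\ge\kappa V_n .
\end{equation}
In the first case the determinant equals $\ip{U_n(T,0)\Phi_n}{\Phi_n}$, and Lemma~\ref{lem:vol}
applies. In the second case we combine Lemma~\ref{lem:vol} with Lemma~\ref{lem:tp}, taking $t_0=T$
and $\beta=\kappa V_n$. The matrix in \eqref{eq:detlow} has entries bounded by $C_T$, and
$V_n\ge e^{-CT}$. This proves (b).

For (a), border this matrix with the vector $w(0)$ and an arbitrary functional $l_0$ of norm one.
Since $l_j(w(T))=0$ for $j\ge1$, the new determinant is $\pm l_0(w(T))\det[l_j(U\phi_i)]$. It does
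not change when $w(0)$ is replaced by $Q_nw(0)$. By \eqref{eq:had} and \eqref{eq:detlow},
\[
\kappa V_n|l_0(w(T))|\le CV_{n+1}\|Q_nw(0)\| ,
\]
and (a) follows from Lemma~\ref{lem:vol}.

For (c), let $\varphi_i$, $0\le i<n$, be the adjoint solutions with $\varphi_i(T+1)=\phi_i$. Put
$B_{ij}=\int_{I_j}\varphi_i(1,t)\,dt$. By \eqref{eq:dual},
\[
Bc=\operatorname{col}\{\ip{w(T+1)}{\phi_i}\}_i-\operatorname{col}\{\ip{w(0)}{\varphi_i(0)}\}_i .
\]
Now let $U$ and $V_n$ refer to the time-reversed potential, so that $\varphi_i(1)=U\phi_i$. We have
\[
\det B=\int_{I_1\times\dots\times I_n}\det[\varphi_i(1,t_j)]\,dt_1\cdots dt_n .
\]
By Lemmas~\ref{lem:tp} and~\ref{lem:vol}, the integrand has constant sign and
$|\det B|\ge\kappa V_n$. In particular $\|B^{-1}\|\le C_T$, which handles the first vector on the
right. Each column of $B$ has the form $\operatorname{col}\{l(U\phi_i)\}_i$ with $\|l\|\le C$. The
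second vector on the right has the same form with $\|l\|\le C\|w(0)\|$. By Cramer's rule and
\eqref{eq:had}, its contribution to $|c|$ is at most $CV_n\|w(0)\|/(\kappa V_n)$. This proves (c).
\end{proof}

\subsection{Controller design}
Let $T\ge T_*$, $h=T+2+r$ and $t_k=kh$. In the $k$-th period the controller proceeds as follows.
\begin{enumerate}
\item It records the samples $\eta_j=y(t_k+T+j/n)$, $1\le j\le n$.
\item It finds the solution $\hat z$ of \eqref{eq:plant} on $[t_k,t_{k+1}-1]$ with zero flux,
$\hat z(t_k)\in E_n$ and $\hat z(x_*,t_k+T+j/n)=\eta_j$ for all $j$.
\item It continues $\hat z$ with flux $c_j$ on $t_{k+1}-1+I_j$ and zero flux on
$[t_{k+1},t_{k+1}+T]$, choosing $c\in\R^n$ so that $P_n\hat z(t_{k+1}+T)=0$.
\item It applies $u=c_j$ on $t_k+T+1+I_j$. At all other times of the period $u=0$.
\end{enumerate}
Steps 2 and 3 are systems of $n$ equations in $n$ unknowns. Apply Lemma~\ref{lem:sd}(b) and (c) to
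differences of solutions. Together with Lemma~\ref{lem:homeo}, they show that both systems have
unique solutions, and that the resulting static map $\eta\mapsto c$ on $\R^n$ is globally Lipschitz
and vanishes at zero. The controller stores only $n$ numbers, first $\eta$ and then $c$.

\subsection{$H^1$-stability analysis}
\begin{theorem}\label{thm:sampled}
Let $x_*\in\{0,1\}$, $\sigma,\delta>0$, and let $n$ satisfy \eqref{eq:n}. For every $r\ge0$ there are
$T$ and $D$ such that, for all $g\in\G$ and $z(0)\in H^1$, the above controller of order $n$ gives
\[
\|z(t)\|_{H^1}+|u(t)|\le De^{-\delta t}\|z(0)\|_{H^1},\qquad t\ge0 .
\]
\end{theorem}
\begin{proof}
Put $\alpha_k=\|z(t_k+T)\|$ and $\beta_k=\|z(t_k)\|$. The plant and the model $\hat z$ of the $k$-th
period have the same flux on $[t_k,t_{k+1}+T]$. So $w=z-\hat z$ is free there. Its $n$ samples
vanish, and $Q_nw(t_k)=Q_nz(t_k)$. By Lemmas~\ref{lem:sd}(a) and~\ref{lem:std}(i),
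\[
\|w(t_k+T)\|+\|w(t_{k+1})\|\le Ce^{-\mu T}\beta_k,\qquad
\|w(t_{k+1}+T)\|\le Ce^{(\sigma-\mu)T}\beta_k .
\]
Applying Lemma~\ref{lem:sd}(c) and then Lemma~\ref{lem:sd}(a) to $\hat z$, we get
\[
|c|+\|\hat z(t_{k+1})\|\le C\|\hat z(t_k+T)\|\le C(\alpha_k+e^{-\mu T}\beta_k),\qquad
\|\hat z(t_{k+1}+T)\|\le Ce^{-\mu T}\|\hat z(t_{k+1})\| .
\]
With $\rho=e^{(\sigma-\mu)T/2}\ge e^{-\mu T}$, these estimates give
\[
\beta_{k+1}\le C(\alpha_k+\rho\beta_k),\qquad \alpha_{k+1}\le C\rho(\alpha_k+\rho\beta_k).
\]
Hence $\alpha_{k+1}+\rho\beta_{k+1}\le2C\rho(\alpha_k+\rho\beta_k)$, with $C$ independent of $T$. By
\eqref{eq:n} we have $(\mu-\sigma)/2>\delta$, so $2C\rho\le e^{-\delta h}$ for large $T$. For such
$T$, both $\|z(t_k)\|$ and the control values of the $k$-th period are bounded by
$C_Te^{-\delta t_k}\|z(0)\|$. Lemma~\ref{lem:std}(i) gives the $H^1$ bound at all times.
\end{proof}

\section{Examples}
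Take $x_*=0$ and $\delta=0.001$, as in the arXiv version of \cite{KF22}. The LMIs there were verified
up to $\sigma=0.83$ without delay, and up to $r=0.56$ for $\sigma=0.5$. By
Theorem~\ref{thm:sampled}, a controller of order one covers these values of $\sigma$ for every delay.
Table~\ref{tab} lists the ranges given by \eqref{eq:n}. These are existence statements, and the
period and the overshoot $D$ depend on $r$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$n$&1&2&3&4&5&6&7&8\\ \hline
$\sigma+\delta\le$&2.46&8.22&17.27&29.60&45.23&64.15&86.35&111.85\\ \hline
\end{tabular}
\caption{Ranges covered by Theorem~\ref{thm:sampled}, for every $r\ge0$.}\label{tab}
\end{table}

For an in-domain sensor at $x_*=\frac12$, \eqref{eq:nu} gives $\nu=\pi^2-\sigma$. For $x_*=\frac13$
the two families of eigenvalues are $\frac{9\pi^2}{16}(4j+2)^2$ and $\frac{9\pi^2}{16}(2k+1)^2$, and
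the distance between them is $\frac{27\pi^2}{16}$. Hence every decay rate is achievable when
$\sigma<\frac{27\pi^2}{32}$. For $\sigma\ge\frac{27\pi^2}{32}$ we have $\nu=\frac{9\pi^2}{4}-\sigma$.

\section{Conclusions}
One boundary actuator and one boundary sensor suffice for global finite-dimensional stabilization of
the 1D semilinear heat equation, with any Lipschitz constant, input delay and decay rate. For an
in-domain sensor we determined the admissible Lipschitz constants and the supremum $\nu$ of the decay
rates. We do not decide whether the rate $\delta=\nu$ itself is attained. Our static maps are defined
through solutions of the model PDE rather than by LMIs, and they require $g$ to be known, including
its future values when it depends on time. Their efficient computation remains open. So does the
question whether a controller that knows only $\sigma$ can handle large Lipschitz constants when
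$r=0$.

\end{document}
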